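# The strong limit of local unitary invariant random tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensorial free probability describes local unitary invariant random tensors at the level of moments, under an ansatz on the growth of their trace-invariants. For operators on $(\mathbb C^N)^{\otimes D}$, we remove the ansatz and pass from moments to norms. We determine the limit, in distribution and in operator norm, of every polynomial in independent GUE or Haar unitary matrices acting on arbitrary sets of legs and in arbitrary bounded deterministic tensors. The limit is a Fock model which differs from that of free probability by one exchange relation, produced by the permutations of the legs. As a consequence, local unitaries are always asymptotically free from deterministic tensors with amalgamation over an explicit algebra. We also show that $D^2$ quartic invariants decide when they produce ordinary freeness.

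## 1 Introduction

A mixed tensor with $D$ legs is an operator $A$ on $(\mathbb C^N)^{\otimes D}$. A random tensor is local unitary (LU) invariant if its law is preserved by $A\mapsto UAU^*$ for all unitaries $U=U_1\otimes\dots\otimes U_D$. A basic task for a free probability of tensors is to describe the spectrum of a sum, a product or any other polynomial in independent tensors of this kind.

For $D=1$ this task is complete. Voiculescu's theorem [Voi91] gives the limiting distribution, and its strong form [HT05, Mal12, CM14] gives the norm. Up to extracting subsequences, the deterministic matrices need only be bounded.

For $D\ge2$, tensorial free cumulants were introduced by Collins, Gurau and Lionni [CGL25] and by Nechita and Park [NP25]. Buc–d'Alché and Lionni [BL26] related the two constructions and extended them to all orders. These theories begin by prescribing the power of $N$ at which each trace-invariant grows, and [BL26] points out that there is no evident choice. They also concern moments only: strong convergence is left for future work in [NP25].

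The scaling assumption is a real restriction. Let $F$ be the swap of two legs and $F^\Gamma$ its partial transpose. The matrix product scaling of [NP25, BL26] requires the normalized trace of $|F^\Gamma|^4$ to be bounded, whereas it equals $N^2$. The swap carries a random matrix to another leg, where it commutes with the original, so crossing Wick pairings survive in the limit.

We show that this mechanism is the only new one, and that it can be built into the limit.

- In Sec. 3 we prove strong convergence with **no assumption on the deterministic tensors other than boundedness** (Thm. 3.2). The random matrices may act on any sets of legs, overlapping or not. This includes the coarser invariances of [BL26, Sec. 3]. The main estimate is proved in Sec. 4.
- In Sec. 5 we show that the limit is an amalgamated free product, and we find the smallest algebra over which one can amalgamate (Thm. 5.1). For $D=2$ the product is fully explicit. In particular, the spectra predicted by tensor freeness are those of a classical operator algebraic construction.
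- In Sec. 6 we characterize the tensors whose LU-conjugates are asymptotically free from every deterministic tensor (Thm. 6.1).

**Earlier work.** With scalar coefficients, GUE matrices on overlapping legs converge weakly by [CC21] and strongly by [CGV24, Thm. 9.8]; see also [BC22, MT23]. Tensor powers of Haar unitaries, and coefficients acting on a separate factor, are treated in [BC24, MdlS24, CGV24]. Uniform asymptotic freeness with matrix coefficients is studied in [CY26]. The intrinsic freeness of [BBV23] applies when the random matrix acts on the larger factor, a regime in which no swap is possible. Popa's independence theorem in ultraproducts [Pop14] is an abstract relative of Thm. 5.1, under a non-intertwining hypothesis that excludes swaps.

Our proof uses several known ideas. Operator-valued creation operators come from [Shl99]. The Fock model is related to the twisted Fock spaces of [BS94, KW24], with a twist of norm one. Strong convergence is deduced from Toeplitz relations in an ultraproduct in [GK26, Shl26]. Those relations have no exchange term, and the uniqueness theorems used there do not cover ours. Sec. 4 replaces them by an argument inspired by Haagerup's inequality [Haa79], Popescu's Poisson transform [Pps99] and the case of right-angled Artin monoids [CL02].

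We treat traces and norms of polynomials, not general trace-invariants. We give no rate of convergence, and we do not allow a random matrix to appear together with its complex conjugate.

## 2 Notations and prerequisites

### 2.1 Partial traces and reshufflings

Let $V=\mathbb C^N$ and $H_N=V^{\otimes D}$, and let $\operatorname{tr}$ be the normalized trace. A permutation $\pi\in\mathfrak S_D$ acts on $H_N$ by sending leg $c$ to leg $\pi(c)$. For a non-empty set $S\subset[D]$ we write:

- $V^S$ for the product of the legs in $S$, and $n_S=N^{\#S}$ for its dimension;
- $P_S$ for the algebra of operators that act as the identity on $V^S$;
- $E_S$ for the normalized partial trace over $V^S$, which is the conditional expectation onto $P_S$.

Given $S$ and $T$, an operator $a$ has blocks $a_{ii'}=\langle i|_S\,a\,|i'\rangle_T:V^{T^c}\to V^{S^c}$. Its *reshuffling* is
$$\Gamma_{S,T}(a)=(n_Sn_T)^{-1/2}\sum_{i,i'}|i'\rangle\langle i|\otimes a_{ii'}\ :\ V^S\otimes V^{T^c}\to V^T\otimes V^{S^c}.$$
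Up to normalization, this is a partial transpose if $S=T$ and a realignment if $T=S^c$. For $g=\Gamma_{S,T}(a)$, direct computation gives
$$\operatorname{Tr}_{V^S}(g^*g)\le \|a\|^2/n_S,\qquad \operatorname{Tr}_{V^T}(gg^*)\le \|a\|^2/n_T, \tag{2.1}$$
which implies $\|g\|\le\|a\|$. Moreover, for $b\in P_S$ and $c\in P_T$,
$$\Gamma_{S,T}(bac)=b\,g\,c,\qquad \operatorname{Tr}\big(g^*\Gamma_{S,T}(a')\big)=\operatorname{Tr}(a^*a')/(n_Sn_T). \tag{2.2}$$

We say that $\pi$ *separates* $T$ from $S$ if $\pi(T)\cap S=\emptyset$. Such a $\pi$ exists exactly when $\#S+\#T\le D$. It provides identifications $V^{T^c}=V^S\otimes K$ and $V^{S^c}=V^T\otimes K$, with $\dim K=N^D/(n_Sn_T)$, under which
$$\Gamma_{S,T}(\pi)=|\Phi_T\rangle\langle\Phi_S|\otimes 1_K,\qquad \Phi_S=n_S^{-1/2}\sum_i e_i\otimes e_i. \tag{2.3}$$

### 2.2 Deterministic tensors in the limit of infinite size

Fix a free ultrafilter $\omega$ on $\mathbb N$. All limits, including limits in probability, are taken along $\omega$. Since $\omega$ is arbitrary, a limit that does not depend on it is an ordinary limit.

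Let $\mathcal M$ be the C\*-algebra of bounded sequences $a=(a_N)$ of operators on $H_N$, modulo those with $\lim\|a_N\|=0$. It acts faithfully on the Hilbert space ultraproduct $H_\omega$ of the $H_N$. It inherits the subalgebras $P_S$, the expectations $E_S$, the permutations and the trace $\tau=\lim\operatorname{tr}$. It also carries the seminorms
$$\|a\|_{S,T}=\lim\|\Gamma_{S,T}(a_N)\|.$$
The following lemma says that permutations account for everything these seminorms detect.

**Lemma 2.1.** *Let $a\in\mathcal M$. If $\#S+\#T>D$, then $\|a\|_{S,T}=0$. Otherwise, let $\pi$ separate $T$ from $S$ and let $\varepsilon>0$. There is a finite sum $a'=\sum_jb_j\pi c_j$, with $b_j\in P_S$ and $c_j\in P_T$, such that*
$$\|a-a'\|_{S,T}\le\varepsilon,\qquad \tau(a'^*a)=\tau(a'^*a').$$
*If $S=T$, then also $E_S(a')=0$.*

*Proof.* Assume $\|a_N\|\le1$ and put $g=\Gamma_{S,T}(a_N)$. By (2.2), $\operatorname{Tr}g^*g\le N^D/(n_Sn_T)$. This gives the first claim.

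For the second, write $g=\sum_\alpha\sigma_\alpha|\phi_\alpha\rangle\langle\psi_\alpha|$ for the singular value decomposition. At most $\varepsilon^{-2}\dim K$ singular values are $\ge\varepsilon$. Divide them into $\lceil\varepsilon^{-2}\rceil$ groups of size at most $\dim K$.

Fix a group and attach orthonormal vectors $\kappa_\alpha\in K$ to its members. Define linear maps $\hat\phi_\alpha,\hat\psi_\alpha$ by $\phi_\alpha=(1\otimes\hat\phi_\alpha)\Phi_T$ and $\psi_\alpha=(1\otimes\hat\psi_\alpha)\Phi_S$. Define $b\in P_S$ and $c\in P_T$ by
$$b(v\otimes\kappa_\alpha)=\sigma_\alpha^{1/2}\hat\phi_\alpha v,\qquad c^*(v\otimes\kappa_\alpha)=\sigma_\alpha^{1/2}\hat\psi_\alpha v,$$
extended by zero. By (2.2) and (2.3), $\Gamma_{S,T}(b\pi c)$ is the part of $g$ carried by the group. By (2.1),
$$bb^*=n_T\operatorname{Tr}_{V^T}\sum_\alpha\sigma_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|\le \varepsilon^{-1}n_T\operatorname{Tr}_{V^T}(gg^*)\le\varepsilon^{-1},$$
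and similarly $c^*c\le\varepsilon^{-1}$. So $b$ and $c$ define elements of $\mathcal M$.

Summing over the groups gives $a'$, whose reshuffling is the truncation of $g$ at level $\varepsilon$. The norm bound follows, and so does the trace identity, by (2.2). Finally, if $S=T$, then $E_S(\pi)$ is $n_S^{-1}$ times a unitary, so it vanishes in $\mathcal M$. ∎

### 2.3 Random tensors

Fix non-empty supports $S_1,\dots,S_m\subset[D]$, and abbreviate $V_r=V^{S_r}$, $n_r=n_{S_r}$, $P_r=P_{S_r}$, $E_r=E_{S_r}$. Let $X_1,\dots,X_m$ be independent GUE matrices, where $X_r$ acts on $V_r$ and has entries of variance $1/n_r$. Let $U_1,\dots,U_m$ be independent Haar unitaries on the same spaces.

Let $G$ be the semicircular distribution function and $f=e^{2\pi iG}$. As in [CM14], we couple $U_r$ and $X_r$ by giving them the same eigenvectors and matching their ordered eigenvalues. Both empirical distribution functions converge uniformly, so
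$$\|U_r-f(X_r)\|\to0\quad\text{in probability}. \tag{2.4}$$

An LU-invariant tensor $A$ has the law of $UAU^*$, where $U$ is an independent local Haar unitary. After conditioning on $A$, polynomials in independent bounded LU-invariant tensors are therefore polynomials in the $U_r$, the $U_r^*$ and deterministic tensors.

## 3 The limit without a scaling assumption

### 3.1 The Fock model

**Definition 3.1.** A *creation system* is a unital representation of $\mathcal M$ on a Hilbert space, together with bounded operators $\ell_1,\dots,\ell_m$, such that:

- **(R1)** $\ell_r$ commutes with $P_r$.
- **(R2)** If $\pi$ separates $S_{r'}$ from $S_r$, then $\pi\ell_{r'}\pi^{-1}$ commutes with $\ell_r$ and $\ell_r^*$. The case $r=r'$ is included.
- **(R3)** $\|\ell_r^*a\ell_{r'}-\delta_{rr'}E_r(a)\|\le D\,\|a\|_{S_r,S_{r'}}$ for all $a\in\mathcal M$.

A *Fock model* is a creation system on a space $\mathcal F$ that contains $H_\omega$ as an $\mathcal M$-subrepresentation, such that $H_\omega$ is cyclic and $\ell_r^*H_\omega=0$ for all $r$.

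Taking $a=1$ in (R3) shows that each $\ell_r$ is an isometry. Applying (R3) to $a-a'$, with $a'$ from Lemma 2.1, and then using (R1) and (R2), gives the *exchange relation*
$$\ell_r^*a\ell_{r'}=\delta_{rr'}E_r(a)+\lim_{\varepsilon\to0}\sum_jb_j\,(\pi\ell_{r'}\pi^{-1})\,\ell_r^*\,\pi c_j. \tag{3.1}$$
The limit is in norm. The last term is absent when $\#S_r+\#S_{r'}>D$. Without that term, (3.1) is the defining relation of operator-valued free creation operators.

**Theorem 3.2.** *The Fock model exists and is unique up to unitary equivalence. Put $s_r=\ell_r+\ell_r^*$. Let $x$ be a polynomial in the $s_r$ and in arbitrary elements of $\mathcal M$. Let $x_N$ be the random matrix obtained by substituting $X_r$ for $s_r$ and representatives for the coefficients. Then:*

1. *The compression $\mathbf E(x)$ of $x$ to $H_\omega$ belongs to $\mathcal M$ and is represented by $(\mathbb Ex_N)$. For any deterministic density matrices $\rho_N$, $\operatorname{Tr}\rho_N(x_N-\mathbb Ex_N)\to0$ in probability.*
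2. *$\|x_N\|\to\|x\|_{\mathcal F}$ in probability.*

*The same holds for polynomials in $u_r=f(s_r)$ and $u_r^*$, with $U_r$ substituted for $u_r$.*

Thus the spectrum of a self-adjoint $x_N$ converges to that of $x$ in Hausdorff distance, outliers included. The first assertion covers pure states as well as the trace. Since permutations are allowed as coefficients, the same random matrix may act on several legs.

### 3.2 Creation operators at finite size

Consider the bosonic Fock space over $\bigoplus_rL^2[0,1]\otimes V_r\otimes V_r$. Let $c^r_{ij}(h)$ create the vector $h\otimes e_i\otimes e_j$ in the $r$-th summand. We call $h$ the *mode* of the particle. On the tensor product of this Fock space with $H_N$, put
$$\ell_r(h)=n_r^{-1/2}\sum_{i,j}c^r_{ij}(h)\otimes e_{ij},$$
where the matrix units $e_{ij}$ act on the legs in $S_r$.

For the constant mode $h=\mathbf 1$, the entries of the matrices $\ell_r(\mathbf 1)+\ell_r(\mathbf 1)^*$ commute, and their vacuum law is that of the entries of the $X_r$. Hence the vectors all of whose particles have mode $\mathbf 1$ are the square-integrable $H_N$-valued functions of $X_1,\dots,X_m$. The particle number is the degree in the Wiener chaos. The other modes are auxiliary and will be used in Sec. 4.

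Let $\mathcal H$ be the Hilbert space obtained from the bounded sequences of vectors with $O(\log^2N)$ particles, using the limit inner product. Its zero-particle subspace is $H_\omega$. Let $\mathcal H_0\subset\mathcal H$ be the subspace where all particles have mode $\mathbf 1$.

**Proposition 3.3.** *The $\ell_r(h)$ define bounded operators on $\mathcal H$. They satisfy (R1) and (R2) for all choices of modes. For unit vectors $h,h'$,*
$$\big\|\ell_r(h)^*a\,\ell_{r'}(h')-\delta_{rr'}\langle h,h'\rangle E_r(a)\big\|\le D\,\|a\|_{S_r,S_{r'}}. \tag{3.2}$$
*If $h_0,\dots,h_D$ are orthonormal, then for all $r_i$ and all $a_i\in\mathcal M$,*
$$\prod_{i=0}^Da_i\,\ell_{r_i}(h_i)\,\ell_{r_i}(h_i)^*=0. \tag{3.3}$$

The proof relies on the following form of monogamy of entanglement, proved in App. A.

**Lemma 3.4.** *For $1\le\mu\le k$, let $\Pi_\mu$ be a projection on $K_\mu\otimes H_N$ with $\operatorname{Tr}_{K_\mu}\Pi_\mu\le\theta$. Regard all of them as operators on $K_1\otimes\dots\otimes K_k\otimes H_N$.*

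1. *A product of the $\Pi_\mu$ and of contractions of $H_N$, in which at least $D+1$ distinct indices occur, has norm at most $(N^D\theta^{D+1})^{1/2}$.*
2. *If $k=O(\log^2N)$ and $\theta\le N^{-1+o(1)}$, then $\|\sum_\mu\Pi_\mu\|\le D+o(1)$.*

*Proof of Proposition 3.3.* Relation (R1) is exact. In (R2), the only non-zero commutator arises for $r=r'$, and it is $\langle h,h'\rangle/n_r$ times a permutation of the legs.

For (3.2), expand $\ell_r(h)^*a\ell_{r'}(h')$ and move the bosonic annihilator to the right. The commutator gives $\delta_{rr'}\langle h,h'\rangle E_r(a)$. On the $k$-particle space, the remainder is a sum $\sum_{\mu\le k}B_\mu$, where $B_\mu$ acts on particle $\mu$ and on $H_N$ as
$$|h'\rangle\langle h|\otimes g\otimes(\text{exchange}),\qquad g=\Gamma_{S_r,S_{r'}}(a).$$
Here $g$ acts on the first matrix index of the particle and on the legs outside $S_{r'}$. The exchange is the unitary that trades the second matrix index for the legs in $S_{r'}$.

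Let $\delta=\log^{-3}N$, and let $\Pi$ be the spectral projection of $|g|$ on $[\delta,\infty)$. Then $|g|\le\|g\|\Pi+\delta$, and $\operatorname{Tr}_{V_r}\Pi\le\delta^{-2}\|a\|^2/N$ by (2.1). Fix the summand to which each particle belongs, and apply Lemma 3.4 to the particles of summand $r$. This gives
$$\Big\|\sum_\mu|B_\mu|\Big\|\le(D+o(1))\|g\|+k\delta .$$
The same bound holds for $\sum|B_\mu^*|$. By Cauchy–Schwarz, $\|\sum B_\mu\|^2\le\|\sum|B_\mu|\|\,\|\sum|B_\mu^*|\|$. Since $k\delta\to0$, this proves (3.2). The case $a=1$ gives boundedness.

Finally, $\ell_r(h)\ell_r(h)^*$ is the sum over particles of $|h\rangle\langle h|\otimes\Pi$. Here $\Pi$ projects the first matrix index and the legs in $S_r$ onto $\Phi_{S_r}$, so its partial trace is $1/n_r\le1/N$. Expand (3.3). A term in which a particle occurs twice vanishes, because the modes are orthogonal. There are at most $k^{D+1}$ other terms, and each is $O(N^{-1/2})$ by Lemma 3.4. ∎

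In particular, $\ell_r=\ell_r(\mathbf 1)$ is a creation system on $\mathcal H_0$. The subspace $\mathcal F\subset\mathcal H_0$ generated by $H_\omega$ is a Fock model.

### 3.3 Normal ordering

Let $\mathcal U$ be the universal C\*-algebra of creation systems. A *word of length $q$* is an element $w=a_0\ell_{r_1}a_1\cdots\ell_{r_q}a_q$ with $a_i\in\mathcal M$. Let $\mathcal U_d$ be the closed span of the *normal ordered* monomials $ww'^*$ with $|w|+|w'|\le d$.

By (3.1) and induction on $q$, the product $\ell_r^*w$ is a norm limit of sums of words of length $q-1$ and of monomials $w'w''^*$ with $|w'|=q$ and $|w''|=1$. Therefore
$$\mathcal U_d\,\mathcal U_{d'}\subset\mathcal U_{d+d'},\qquad \mathcal U=\overline{\textstyle\bigcup_d\mathcal U_d}. \tag{3.4}$$

A vector $\eta$ in a creation system is a *vacuum vector* if $\ell_r^*a\eta=0$ for all $r$ and $a$. Between two vacuum vectors, only the constant term of a normal ordered polynomial contributes. So by (3.4), compression to $H_\omega$ defines a conditional expectation $\mathbf E:\mathcal U\to\mathcal M$, and
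$$\langle\eta,x\eta'\rangle=\langle\eta,\mathbf E(x)\eta'\rangle \tag{3.5}$$
for vacuum vectors $\eta,\eta'$ in any creation system.

Let $\mathcal E$ be the Hilbert $\mathcal M$-module obtained from $\mathcal U$ and the inner product $\mathbf E(x^*y)$; see [Lan95] for Hilbert modules and their interior tensor products. We have $\mathcal E=\bigoplus_q\mathcal E_q$, where $\mathcal E_q$ is the closed span of the words of length $q$. Indeed, $\mathbf E$ is invariant under $\ell_r\mapsto z\ell_r$ for $|z|=1$. We write $x_{pq}:\mathcal E_q\to\mathcal E_p$ for the blocks of $x\in\mathcal U$.

**Lemma 3.5.** *Let $\mathcal V$ be a closed $\mathcal M$-invariant space of vacuum vectors in a creation system.*

1. *The map $J:w\otimes\eta\mapsto w\eta$ is an isometry on $\mathcal E\otimes_{\mathcal M}\mathcal V$, and it intertwines the actions of $\mathcal U$.*
2. *The vectors $y\eta$, with $\eta\in\mathcal V$ and $y$ a polynomial in the $s_r$ and $\mathcal M$, span a dense subspace of the range of $J$.*
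3. *Suppose $\mathcal V$ contains all vacuum vectors. If $w^*\xi=0$ for all sufficiently long words $w$, then $\xi$ lies in the range of $J$.*

*Proof.* The first claim is (3.5). The second follows by induction on the length: replacing each $\ell_r$ by $s_r$ in a word of length $q$ changes its class in $\mathcal E$ by an element of $\bigoplus_{q'<q}\mathcal E_{q'}$.

For the third, the range of $J$ is reducing. Hence the component $\zeta$ of $\xi$ orthogonal to it is also killed by the adjoints of long words. If $\zeta\ne0$, choose $w$ of maximal length with $w^*\zeta\neq0$. Then $w^*\zeta$ is a non-zero vacuum vector orthogonal to the range of $J$, which is impossible. ∎

Every Fock model is therefore equivalent to $\mathcal E\otimes_{\mathcal M}H_\omega$. Since $H_\omega$ is faithful, $\|x\|_{\mathcal F}$ is the norm of $x$ on $\mathcal E$.

### 3.4 Proof of Theorem 3.2

Existence and uniqueness have been proved. The remaining ingredient is the following proposition, whose proof occupies Sec. 4.

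**Proposition 3.6.** *For every $x\in\mathcal U$, $\|x\|_{\mathcal H_0}=\|x\|_{\mathcal F}$.*

*Expectations.* The matrix $\mathbb Ex_N$ is the compression of $x_N$ to the zero-particle space, so it represents $\mathbf E(x)$. The function $\operatorname{Tr}\rho_Nx_N$ is locally Lipschitz in the $X_r$, with a constant polynomial in the $\|X_r\|$. These norms have bounded moments, so the Gaussian Poincaré inequality gives a variance $O(1/N)$. The same bound holds for the norm of any fixed sum $\sum y_N\eta_N$, with $y$ polynomial and $\eta_N$ deterministic and bounded.

*Lower bound.* By Lemma 3.5, there is such a sum $\xi_N$ whose class $\xi\in\mathcal F$ satisfies $\|\xi\|=1$ and $\|x\xi\|\ge\|x\|_{\mathcal F}-\varepsilon$. By the variance bound, $\|\xi_N\|\to1$ and $\|x_N\xi_N\|\to\|x\xi\|$ in probability. Hence $\|x_N\|\ge\|x\|_{\mathcal F}-2\varepsilon$ with probability tending to one.

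*Upper bound.* Let $n=\lfloor\log^2N\rfloor$. The powers of $x_N^*x_N$ up to $n$, applied to zero-particle vectors, produce $O(\log^2N)$ particles. By Prop. 3.6, $x_N^*x_N$ has norm at most $(\|x\|_{\mathcal F}+o(1))^2$ on such vectors. Therefore
$$\mathbb E\|x_N\|^{2n}\le\mathbb E\operatorname{Tr}(x_N^*x_N)^n\le N^D\big(\|x\|_{\mathcal F}+o(1)\big)^{2n}.$$
Markov's inequality concludes, since $N^{D/2n}\to1$.

*Haar unitaries.* Use (2.4), approximate $f$ by polynomials uniformly on $[-3,3]$, and recall that $\mathbb P(\|X_r\|>3)\to0$. ∎

**Remark 3.7 (Smaller coefficient algebras).** Suppose the coefficients lie in a unital C\*-subalgebra $\mathcal B$ that is stable under the $E_r$, and that the approximations in (3.1) can be made within $\mathcal B$. Then Sec. 3.3 applies over $\mathcal B$. By Lemma 3.5, $\mathcal F$ is induced from a faithful representation of $\mathcal B$, so norms can be computed in the Fock model of $\mathcal B$ alone. For $\mathcal B=\mathbb C$, two distinct isometries $\ell_r$ have orthogonal ranges if their supports meet, and doubly commute otherwise. This recovers [CGV24, Thm. 9.8].

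## 4 Vectors with many particles

The space $\mathcal H_0$ contains vectors with an unbounded number of particles, and these could a priori increase the norm. We exclude this by using the fact that at most $D$ particles can be reached by annihilation operators at the same time.

### 4.1 Discarding particles

For a closed subspace $\mathfrak k\subset L^2[0,1]$, let $\chi(\mathfrak k)$ be the projection of $\mathcal H$ onto the closed span of the spaces $a\,\ell_r(h)\mathcal H$, for all $a$, all $r$ and all $h\in\mathfrak k$. It commutes with $\mathcal M$. One can think of it as the event that a particle with mode in $\mathfrak k$ can be annihilated.

**Lemma 4.1.** *If $\mathfrak k\perp\mathfrak k'$, then $\chi(\mathfrak k)$ and $\chi(\mathfrak k')$ commute. If $\mathfrak k_0,\dots,\mathfrak k_D$ are pairwise orthogonal, then $\chi(\mathfrak k_0)\cdots\chi(\mathfrak k_D)=0$.*

*Proof.* Let $h\in\mathfrak k$, $h'\in\mathfrak k'$ and $y=\ell_{r'}(h')\ell_{r'}(h')^*$. The exchange relation holds with modes, by Prop. 3.3, and its constant term vanishes because $h\perp h'$. Using (R1) and (R2) once more,
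$$y\,a\,\ell_r(h)=\lim\sum_jb_j\,\pi\ell_r(h)\pi^{-1}\,y\,\pi c_j .$$
So the self-adjoint operator $y$ preserves the range of $\chi(\mathfrak k)$ and commutes with this projection. The operators $y$ and $\mathcal M$ generate a von Neumann algebra containing $\chi(\mathfrak k')$, which proves the first claim.

For the second, start from (3.3) with $h_i\in\mathfrak k_i$. The ranges of the possible last factors span the range of $\chi(\mathfrak k_D)$, so the last factor may be replaced by this projection. Commute it to the left, and repeat with the other factors. ∎

Let $Z$ be the projection onto $\mathcal H_0$. For rational $t\in(0,1)$, put
$$h_t=t^{-1/2}\mathbf 1_{[0,t]},\qquad e_t=1-\chi(\mathbb Ch_t),\qquad \Delta_t=Ze_tZ|_{\mathcal H_0}.$$
Thus $e_t$ projects onto the vacuum vectors of the creation system $(\ell_r(h_t))_r$.

**Lemma 4.2.** *There are bounded operators $\nu_0,\dots,\nu_D$ on $\mathcal H_0$, commuting with $\mathcal M$, such that for all rational $t\in(0,1)$,*
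$$\Delta_t=\sum_{j=0}^D\nu_jt^j\qquad\text{and}\qquad\Delta_t\ge(1-t)^D .$$

*Proof.* The space $L^2[0,t]\ominus\mathbb Ch_t$ is orthogonal to $\mathbf 1$, so its projection $\chi$ vanishes on $\mathcal H_0$. By Lemma 4.1, it follows that $\Delta_t=Z(1-\chi(L^2[0,t]))Z$.

Cut $[0,1]$ into $n$ equal intervals, with projections $\chi_1,\dots,\chi_n$. A permutation of the intervals acts unitarily on $\mathcal H$, permutes the $\chi_i$, and is the identity on $\mathcal H_0$. Hence, for any $I\subset[n]$ of size $l$ with $0<l<n$,
$$\Delta_{l/n}=Z\prod_{i\in I}(1-\chi_i)Z=\sum_{j=0}^D(-1)^j\binom lj\,Z\chi_1\cdots\chi_jZ .$$
So $\Delta_t$ agrees with a polynomial of degree at most $D$ on each grid. For $n\ge D+2$, the polynomials for $n$ and for any multiple of $n$ agree at $D+1$ points, and therefore coincide. This gives one polynomial for all rational $t$.

The $\chi_i$ commute, and at most $D$ of them equal $1$ on any joint eigenspace. Averaging over $I$ gives $\Delta_{l/n}\ge\binom{n-D}l/\binom nl$. Let $n\to\infty$ with $l/n=t$. ∎

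### 4.2 Proof of Proposition 3.6

Write $x^t$ for the action of $x\in\mathcal U$ in the system $(\ell_r(h_t))_r$. Let $J_t:\mathcal E\otimes_{\mathcal M}e_t\mathcal H\to\mathcal H$ be the isometry of Lemma 3.5. Since $\langle\mathbf 1,h_t\rangle=\sqrt t$,
$$Zw^t=t^{q/2}\,wZ\qquad\text{for every word $w$ of length $q$}. \tag{4.1}$$

*Step 1: multiplication by words.* We claim that $W_q:w\otimes\eta\mapsto w\eta$ defines a bounded map $\mathcal E_q\otimes_{\mathcal M}\mathcal H_0\to\mathcal H_0$, with
$$\|W_q\|^2\le e\,(q+1)^D. \tag{4.2}$$
For a finite sum $\zeta$ of elementary tensors, put $\zeta'=(1\otimes e_t\Delta_t^{-1})\zeta$. By (4.1), $ZJ_t\zeta'=t^{q/2}W_q\zeta$. By Lemma 4.2,
$$\|\zeta'\|^2=\langle\zeta,(1\otimes\Delta_t^{-1})\zeta\rangle\le(1-t)^{-D}\|\zeta\|^2 .$$
Hence $\|W_q\|^2\le t^{-q}(1-t)^{-D}$. For $q\ge1$, the choice $t=q/(q+1)$ gives (4.2). The map $W_0$ is the identity.

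Equation (4.1) also shows that, for $\xi\in\mathcal H_0$,
$$J_t^*\xi=\bigoplus_qt^{q/2}(1\otimes e_t)W_q^*\xi. \tag{4.3}$$

*Step 2: homogeneous parts in the Fock model.* Let $x=\sum_{n\le d}x^{(n)}$, where $x^{(n)}$ is a finite sum of monomials $ww'^*$ with $|w|+|w'|=n$. Take $\xi,\xi'\in\mathcal F$ with boundedly many particles; such vectors are dense in $\mathcal F$. They lie in the range of $J_t$ by Lemma 3.5. We compute $\langle\xi,x^t\xi'\rangle$ first by (4.1), and then as $\langle J_t^*\xi,(x\otimes1)J_t^*\xi'\rangle$ by (4.3):
$$\sum_nt^{n/2}\langle\xi,x^{(n)}\xi'\rangle=\sum_{p,q}t^{(p+q)/2}\big\langle W_p^*\xi,\,(x_{pq}\otimes\Delta_t)\,W_q^*\xi'\big\rangle .$$
Both sums are finite. By Lemma 4.2, both sides are polynomials in $\sqrt t$, so their coefficients agree:
$$\langle\xi,x^{(n)}\xi'\rangle=\sum_{\substack{p+q+2j=n\\ j\le D}}\big\langle W_p^*\xi,\,(x_{pq}\otimes\nu_j)\,W_q^*\xi'\big\rangle .$$
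Since $\|x_{pq}\|\le\|x\|_{\mathcal F}$, (4.2) gives
$$\|x^{(n)}\|_{\mathcal F}\le C(n+1)^{D+1}\|x\|_{\mathcal F}, \tag{4.4}$$
with $C$ independent of $x$ and $n$.

*Step 3: transfer to $\mathcal H_0$.* On $\mathcal H_0$ we have
$$x^{(n)}=\sum_{p+q=n}W_p\big((x^{(n)})_{pq}\otimes1\big)W_q^* .$$
It suffices to check this for $x^{(n)}=ww'^*$. Its only non-zero block with $p+q=n$ is the one with $(p,q)=(|w|,|w'|)$, and this block is $w''\mapsto w\,\mathbf E(w'^*w'')$. Composing with $W_p$ and $W_q^*$ returns $ww'^*$.

Combining this formula with (4.2) and (4.4), and passing to the closure, we obtain
$$\|x\|_{\mathcal H_0}\le C'(d+1)^{2D+3}\|x\|_{\mathcal F}\qquad\text{for all }x\in\mathcal U_d .$$
Apply this to $(x^*x)^n$, which lies in $\mathcal U_{2nd}$ by (3.4). Taking $2n$-th roots and letting $n\to\infty$ gives $\|x\|_{\mathcal H_0}\le\|x\|_{\mathcal F}$. The reverse inequality holds because $\mathcal F\subset\mathcal H_0$, and density concludes the proof. ∎

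## 5 Tensor freeness as freeness with amalgamation

We now turn to distributions with respect to the trace. Let $M=\mathcal M/\{a:\tau(a^*a)=0\}$ be the tracial ultraproduct, which is a von Neumann algebra. By Thm. 3.2, $\tau\circ\mathbf E$ is a trace on $C^*(\mathcal M,s_1,\dots,s_m)$. Let $\widetilde M\supset M$ be the associated von Neumann algebra. It contains the limit of every polynomial considered so far.

By Lemma 3.5, $L^2(\widetilde M)=\mathcal E\otimes_{\mathcal M}L^2(M)$. So the $\ell_r$ act on this space, and $L^2(M)$ consists of vacuum vectors.

Let $\mathsf N\subset M$ be the von Neumann algebra generated by the permutations and the operators acting on at most $D-1$ legs. Let $\widetilde{\mathsf N}$ be generated by $\mathsf N$ and the $s_r$.

**Theorem 5.1.** *The algebras $M$ and $\widetilde{\mathsf N}$ are free with amalgamation over $\mathsf N$, that is,*
$$\widetilde M=M*_{\mathsf N}\widetilde{\mathsf N}.$$
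*Suppose $D\ge2$ and $S_1=\{1\}$. If $B\subset M$ is a von Neumann subalgebra such that $M$ and $W^*(B,s_1)$ are free over $B$, then $B\supset\mathsf N$.*

For $D=1$ we have $\mathsf N=\mathbb C$, and this is Voiculescu's theorem. The proof uses the following lemma.

**Lemma 5.2.** *Let $a\in M$. Suppose that $\#S_r+\#S_{r'}>D$, or that $a$ is orthogonal to $P_r\pi P_{r'}$ for some $\pi$ separating $S_{r'}$ from $S_r$. Then $\ell_r^*a\ell_{r'}=\delta_{rr'}E_r(a)$ on $L^2(\widetilde M)$.*

*Proof.* The first case is immediate from (R3). In the second, lift $a$ to $\mathcal M$ and take $a'$ from Lemma 2.1. Then $\tau(a'^*a')=\tau(a'^*a)=0$, so $a'$ acts as zero on $L^2(\widetilde M)$. Apply (R3) to $a-a'$ and let $\varepsilon\to0$. ∎

*Proof of Theorem 5.1.* Let $\mathcal N\subset\mathcal M$ be the C\*-algebra generated by the permutations and the $P_S$. Let $e$ be the projection onto the orthogonal complement of the spaces $\mathcal N\ell_rL^2(\widetilde M)$. It commutes with $\mathcal N$ and fixes $L^2(M)$.

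All the coefficients produced by (3.1) lie in $\mathcal N$. So $C^*(\mathcal N,\ell_1,\dots,\ell_m)$ is the closed span of normal ordered monomials with coefficients in $\mathcal N$. For $y$ in this algebra, it follows that $\mathbf E(y)\in\mathcal N$ and $eye=\mathbf E(y)e$. By Kaplansky's density theorem, $eye=E_{\mathsf N}(y)e$ for all $y\in\widetilde{\mathsf N}$.

If $a\in M$ is orthogonal to $\mathsf N$, so is $b^*ab'$ for all $b,b'\in\mathcal N$. Lemma 5.2 gives $\ell_r^*b^*ab'\ell_{r'}=0$. Hence $(1-e)a(1-e)=0$.

Thus elements of $\widetilde{\mathsf N}\ominus\mathsf N$ map the range of $e$ into the range of $1-e$, and elements of $M\ominus\mathsf N$ map it back. An alternating product that begins and ends in $\widetilde{\mathsf N}\ominus\mathsf N$ therefore maps $L^2(M)$ into its orthogonal complement. This is freeness over $\mathsf N$.

For minimality, write $s=s_1$ and $a^\circ=a-E_B(a)$. We use the fact that reduced words of different types in an amalgamated free product are orthogonal. Note that $E_M(s)=0$ and $E_M(sbs)=E_1(b)$ for $b\in M$.

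Let $a\in P_1$. Isolating one type in $sa=as$ gives $sa^\circ=0$. Since $\|sa^\circ\|_2=\|a^\circ\|_2$, we get $P_1\subset B$.

Now let $F$ be the swap of legs 1 and 2. By (R2), $sFsF=FsFs$, and the same argument gives $sF^\circ sF^\circ=0$. By freeness over $B$, the squared $L^2$ norm of this word is $\|E_1((F^\circ)^2)\|_2^2$. Hence $F\in B$. Together, $P_1$ and $F$ generate $\mathsf N$. ∎

**Corollary 5.3 (Two legs).** *Let $D=2$ and $S_r=\{1\}$ for all $r$; the second leg is reached by conjugating with $F$. Let $Q$ be the tracial ultraproduct of the algebras $M_N(\mathbb C)$, and put $\widetilde Q=Q*L(\mathbb F_m)$. Then*
$$\widetilde M=M\ *_{(Q\bar\otimes Q)\rtimes\mathbb Z_2}\ \big((\widetilde Q\,\bar\otimes\,\widetilde Q)\rtimes\mathbb Z_2\big),$$
*where $\mathbb Z_2$ acts by the flip.*

*Proof.* On each leg, the deterministic and the random matrices generate $\widetilde Q$ by Voiculescu's theorem. We have $\operatorname{tr}(y\otimes y')=\operatorname{tr}y\operatorname{tr}y'$ and $\operatorname{tr}((y\otimes y')F)=N^{-1}\operatorname{tr}(yy')\to0$. Since these traces concentrate, $\mathsf N$ and $\widetilde{\mathsf N}$ are the stated crossed products. ∎

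Under the matrix product scaling, the moments of polynomials in independent LU-invariant tensors are given by tensorial free cumulants [NP25, BL26]. Both descriptions compute the same limit, so these cumulant formulae compute traces in the amalgamated free product above. The free product remains valid when the cumulants do not exist.

## 6 When local unitaries produce ordinary freeness

Let $D\ge2$, $m=D$ and $S_c=\{c\}$. Then $u=u_1\cdots u_D$ is the limit of $U=U_1\otimes\dots\otimes U_D$. For $a\in M$ and two legs $c,c'$, possibly equal, define
$$\mathcal O_{cc'}(a)=\lim N^{2-D}\operatorname{Tr}\big|\Gamma_{\{c\},\{c'\}}(a_N)\big|^4 .$$
By Wick's formula,
$$\mathcal O_{cc'}(a)=\lim\mathbb E\operatorname{tr}\big(X\,aYa^*\,X\,aYa^*\big), \tag{6.1}$$
where $X$ and $Y$ are independent GUE matrices on the legs $c$ and $c'$. These quartic trace-invariants are averaged out-of-time-order correlators. Their link with operator entanglement is known [SAZ21].

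**Theorem 6.1.** *For a unital $*$-subalgebra $\mathcal C\subset M$, the following are equivalent.*

1. *$u\,\mathcal C\,u^*$ is free from $M$.*
2. *$\mathcal O_{cc'}(a)=0$ for all $c,c'$ and all $a\in\mathcal C$ with $\tau(a)=0$.*

Suppose $\mathcal C$ is generated by a self-adjoint $A$ and these conditions hold. Then $UAU^*+B$ has limiting distribution $\mu_A\boxplus\mu_B$ for every bounded self-adjoint $B$, as if $U$ were a global Haar unitary.

*Proof.* Assume (1), and let $\tau(a)=0$. By unitary invariance of $X$ and $Y$, formula (6.1) remains true with $a$ replaced by $UaU^*$. Suppose the limit is positive. Then we can select deterministic values of $X$ and $Y$, of norm at most 3 and with traces tending to zero, for which the expectation over $U$ has a non-zero limit. This is the trace of an alternating product of centred elements, which contradicts freeness.

Assume (2), and let $a\in\mathcal C$ be centred. By (2.2), (2.3) and Hölder's inequality,
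$$|\tau(a^*b\pi b')|\le\mathcal O_{cc'}(a)^{1/4}\|b\|\|b'\|$$
whenever $b\in P_c$, $b'\in P_{c'}$ and $\pi(c')\ne c$. Taking $c'\neq c$ and $\pi=\mathrm{id}$ shows that $E_c(a)=0$. Lemma 5.2 then gives $\ell_c^*a\ell_{c'}=0$ for all $c,c'$. The isometries $\ell_c$ doubly commute by (R2). With $e=\prod_c(1-\ell_c\ell_c^*)$, we obtain
$$(1-e)a(1-e)=0. \tag{6.2}$$

Put $L=\ell_1\cdots\ell_D$. We claim that $L^*bL=\tau(b)$ for all $b\in\mathcal M$. At finite $N$, move each of the $D$ bosonic annihilators to the right. The term in which all of them are contracted is $\operatorname{tr}b$. Consider a term in which a non-empty set $R$ of legs is left uncontracted. On $k$ particles it is a sum of at most $k^{\#R}$ operators. Each is $N^{-\#R}$ times a unitary tensored with the full transpose of the normalized partial trace of $b$ over $R^c$. The term thus has norm at most $(k/N)^{\#R}\|b\|\to0$, which proves the claim.

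Since $\ell_c$ is an isometry, the compression of $f(s_c)$ to $\ker\ell_c^*$ is the semicircular mean of $f$, which is zero. Therefore $ue=LL^*ue$, and the claim gives
$$e\,u^*bu\,e=\tau(b)\,e\qquad\text{for all }b\in M. \tag{6.3}$$
The projection $e$ fixes $L^2(M)$. By (6.2) and (6.3), the alternation argument of Thm. 5.1 shows that $\mathcal C$ is free from $u^*Mu$. ∎

**Example 6.2.** Let $D=2$, let $N$ run through the primes, and let $A$ be the permutation of the product basis given by $(i,j)\mapsto(2i+j,\,i+j)$ modulo $N$. For $n\neq0$, the power $A^n$ is given by a matrix in $SL_2(\mathbb Z)$ whose entries are non-zero Fibonacci numbers up to sign. For large $N$, any two of the four input and output coordinates therefore determine the other two. So each $N\,\Gamma_{\{c\},\{c'\}}(A^n)$ is a permutation matrix, and $\mathcal O_{cc'}(A^n)=0$.

The powers $A^n$ with $n\ne0$ span the centred polynomials in $A$ and $A^*$, and $\mathcal O_{cc'}^{1/4}$ is a seminorm. Hence $UAU^*$ is asymptotically free from every bounded deterministic sequence. By contrast, the swap has $\mathcal O_{11}=1$, and a product of two traceless one-leg unitaries has $\mathcal O_{12}=1$.

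## A Proof of Lemma 3.4

For the first claim, read the product from the left. Let $y_j$ be its initial segment that ends with the first occurrence of the $j$-th new index $\mu_j$, and let $y_0=1$. View $y_j$ as an operator on $K_{\mu_1}\otimes\dots\otimes K_{\mu_j}\otimes H_N$.

We have $y_{j+1}=y_jz\,\Pi_{\mu_{j+1}}$, where the contraction $z$ does not act on $K_{\mu_{j+1}}$. Tracing out this factor gives
$$\operatorname{Tr}(y_{j+1}y_{j+1}^*)\le\theta\operatorname{Tr}(y_jy_j^*).$$
Since $\operatorname{Tr}(y_0y_0^*)=N^D$, we get $\|y_{D+1}\|^2\le N^D\theta^{D+1}$. The remaining factors are contractions.

For the second claim, expand the $n$-th power of $\sum_\mu\Pi_\mu$. At most $k^DD^n$ terms involve $D$ or fewer distinct indices. The first claim bounds each of the others. Hence
$$\Big\|\sum_\mu\Pi_\mu\Big\|^n\le k^DD^n+k^nN^{-1/2+o(1)} .$$
For $n=\lfloor\sqrt{\log N}\rfloor$ we have $k^n=N^{o(1)}$ and $k^{D/n}\to1$, which gives the result. ∎
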